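\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A counting problem on spectral radius and even cycles of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}

How many copies of a forbidden subgraph must appear once the spectral radius passes its extremal value? Let $S_{n,k}^q$ be obtained from $K_k\vee\overline{K}_{n-k}$ by adding $q$ disjoint edges. Confirming a conjecture of Nikiforov, Cioab\u{a}, Desai and Tait proved that, for $k\ge2$ and large $n$, every $n$-vertex graph $G$ with $\rho(G)>\rho(S_{n,k}^1)$ contains a cycle of length $2k+2$. In 2026, Chen and Li raised the problem of counting these cycles. We solve this problem exactly: their number is at least $2(k-1)k!\,(k-2)!\binom{n-k-4}{k-2}$, and $S_{n,k}^2$ is the only extremal graph. More generally, for $2\le q\le (n-k)/2$, the graph $S_{n,k}^q$ is the unique minimizer among graphs with spectral radius at least $\rho(S_{n,k}^q)$. We also find the order of magnitude of the minimum for every value of the spectral radius, and its asymptotic value outside a window of order $\sqrt n$. The paper includes a problem on this window.

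\begin{flushleft}
\textbf{Keywords:} spectral radius; even cycle; supersaturation; stability\\
\textbf{AMS Classification:} 05C50\ \ 05C35\ \ 05C38
\end{flushleft}

\section{Introduction}

A theorem of Tur\'an type guarantees one copy of a subgraph, but many copies are usually present. Rademacher showed that an $n$-vertex graph with more than $\lfloor n^2/4\rfloor$ edges has at least $\lfloor n/2\rfloor$ triangles (see \cite{Er}). Lov\'asz and Simonovits \cite{LS} proved that $q<n/2$ extra edges force $q\lfloor n/2\rfloor$ triangles, and Mubayi \cite{Mu} treated all color-critical graphs.

All graphs here are finite and simple. The \emph{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$, and $\Delta(G)$ is the maximum degree. We fix an integer $k\ge2$ and write $c(G)$ for the number of cycles of length $2k+2$ in $G$. Unless stated otherwise, implied constants depend only on $k$, and $o(1)$ refers to $n\to\infty$. We put $(x)_j=x(x-1)\cdots(x-j+1)$ and $(x)_0=1$.

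We begin with an estimate that can be applied to every subgraph of an $n$-vertex graph. Its proof is a form of the well-known method of counting degenerate closed walks (compare Janzer \cite{Ja}).

\begin{thm}\label{thm-trace}
If $H$ has at most $n$ vertices and at least one edge, then
\[
c(H)\ge\frac{\rho(H)^{2k+2}}{4k+4}\left(1-2(k+1)^2\Big(\frac{n\Delta(H)^{k-1}}{\rho(H)^{2k}}\Big)^{\frac1{k+1}}\right).
\]
\end{thm}

Let $\vee$ denote the join. For $0\le q\le(n-k)/2$, define
\[
S_{n,k}^q=K_k\vee\big(qK_2\cup(n-k-2q)K_1\big),\qquad \rho_q=\rho(S_{n,k}^q).
\]
In 2010, Nikiforov \cite{Ni} conjectured that $S_{n,k}^1$ has the largest spectral radius among $C_{2k+2}$-free graphs of large order $n$. Zhai and Lin \cite{ZL} proved the case $k=2$, and Cioab\u{a}, Desai and Tait \cite{CDT} proved all cases. In 2026, Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} showed that it suffices for $n$ to be linear in $k$.

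Spectral counting theorems go back to Bollob\'as and Nikiforov \cite{BN}. Ning and Zhai \cite{NZ1} obtained a spectral version of Rademacher's theorem, and Chen and Li \cite{CL} recently proved optimal results for cliques and odd cycles. Even cycles have been counted when the spectral radius is compared with the number of edges; see \cite{NZ2,LLLZ}. For graphs of given order, Chen and Li \cite[Problem 6.1]{CL} raised the counting problem, which we state as follows.

\begin{prob}\label{prob-1}
For large $n$, how many cycles of length $2k+2$ must an $n$-vertex graph with $\rho(G)>\rho_1$ contain?
\end{prob}

To our knowledge, only the existence of such a cycle was known at this threshold.

Our approach follows the one used by Lou and He \cite{LH} for minimally $k$-(edge)-connected graphs, which is related to the eigenvector methods of \cite{TT,CDT}. They use a sparsity estimate, valid in every subgraph, to isolate $k$ vertices of large degree. They then show that a vertex outside the common neighborhood of these $k$ vertices loses more than its other edges can regain. Their estimate is a linear bound on the number of edges. No such bound holds here, since graphs with few even cycles can have $n^{3/2-o(1)}$ edges. Theorem \ref{thm-trace} takes its place and leads to the following stability result.

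\begin{thm}\label{thm-stab}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex graph with $\rho(G)\ge\rho_0$ and $c(G)\le\eta\rho(G)^{2k+2}$. Then $\rho(G)\le(1+\varepsilon)\sqrt{kn}$, and some set $L$ of $k$ vertices has at least $(1-\varepsilon)n$ common neighbors and satisfies $\rho(G-L)\le\varepsilon\sqrt n$.
\end{thm}

Our main theorem solves Problem \ref{prob-1} and gives an analogue of the Lov\'asz--Simonovits theorem.

\begin{thm}\label{thm-main}
Fix $0<\delta<\frac1{2k-2}$, let $n$ be large, and let $2\le q\le(n-k)/2$ be an integer. Suppose that an $n$-vertex graph $G$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\rho(G)\ge\rho_q$;
\item[(ii)] $\rho(G)>\rho_{q-1}$ and $q\le\big(\frac1{2k-2}-\delta\big)n$.
\end{itemize}
Then $c(G)\ge c(S_{n,k}^q)$, with equality if and only if $G\cong S_{n,k}^q$. In particular, if $\rho(G)>\rho_1$, then
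\[
c(G)\ge 2(k-1)\,k!\,(n-k-4)_{k-2},
\]
with equality if and only if $G\cong S_{n,k}^2$.
\end{thm}

Thus four hexagons are forced when $k=2$, and $24(n-7)$ octagons when $k=3$. The constant $\frac1{2k-2}$ in (ii) cannot be increased, as we show after the proof.

We next allow an arbitrary spectral radius. For $\rho_0\le\lambda\le n-1$, let $f(n,\lambda)$ be the minimum of $c(G)$ over all $n$-vertex graphs with $\rho(G)\ge\lambda$. Define
\[
D(\lambda)=\lambda-\frac{k(n-k)}{\lambda-k+1},\qquad
\phi(x)=\lfloor x\rfloor\big(2x-\lfloor x\rfloor-1\big),
\]
\[
F(m,x)=\sum_{i=0}^k\kappa_i\,m^ix^{2k+2-2i},\qquad
\kappa_i=\frac{(k)_i}{2(2k+2-i)}\binom{2k+2-i}{i}.
\]

\begin{thm}\label{thm-prof}
{\rm(i)} For large $n$ and all $\rho_1<\lambda\le n-1$,
\[
f(n,\lambda)=\Theta\big(\lambda^{2k}(\lambda-\rho_0)^2\big).
\]
{\rm(ii)} There is $\gamma=\gamma(k)>0$ with the following property. Suppose that $n(\lambda-\rho_0)\to\infty$, and that either $\lambda\le(1+\gamma)\sqrt{kn}$ or $\lambda/\sqrt n\to\infty$. Then, with $D=D(\lambda)$,
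\[
f(n,\lambda)=(1+o(1))\Lambda,\qquad\text{where}\quad
\Lambda=F(n,D)-\frac{k!}2n^k\big(D^2-\phi(D)\big).
\]
\end{thm}

For example, $f(n,\lambda)\sim(k+1)!\,n^k(\lambda-\rho_0)^2$ when $1\ll\lambda-\rho_0\ll\sqrt n$. The range $\lambda/\sqrt n\to\infty$ follows directly from Theorem \ref{thm-trace} and is included for completeness.

The formula in (ii) does not extend to all $\lambda$. The graph $S_{n,k+1}^0$ has spectral radius $\lambda\sim\sqrt{(k+1)n}$ and contains $(\frac12+o(1))k!\,n^{k+1}$ cycles of length $2k+2$. For this $\lambda$, the terms $i=k$ and $i=k-1$ already contribute $\big(\frac14+\frac{k(k+2)}{48(k+1)}+o(1)\big)k!\,n^{k+1}$ to $\Lambda$, which is larger when $k\ge12$. We leave the following question open.

\begin{prob}\label{prob-2}
Determine $\lim_{n\to\infty}f(n,x\sqrt n)/n^{k+1}$ for $x>(1+\gamma)\sqrt k$.
\end{prob}

Section \ref{sec-2} contains the proof of Theorem \ref{thm-trace} and three counting lemmas. Theorems \ref{thm-stab}, \ref{thm-main} and \ref{thm-prof} are proved in Section \ref{sec-3}.

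\section{Structural properties}\label{sec-2}

For $S\subseteq V(G)$, let $N_S(v)$ be the set of neighbors of $v$ in $S$, and put $d_S(v)=|N_S(v)|$. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. The indicator vector of $S$ is $\mathbf 1_S$. Norms are Euclidean norms or the corresponding operator norms. Every graph $H$ with at most $n$ vertices satisfies
\begin{equation}\label{eq-deg}
\sum_{v}d(v)^2=\|A(H)\mathbf 1\|^2\le n\rho(H)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-trace}]
Put $t=k+1$, $A=A(H)$, $h_j(v)=(A^j)_{vv}$ and $w=\tr A^{2t}$. By the spectral theorem, $h_j(v)$ is the $j$th moment of a probability measure depending on $v$. For $2\le j\le2t-2$, write $j=2(1-\theta)+(2t-2)\theta$ with $0\le\theta\le1$. H\"older's inequality gives $h_j\le h_2^{1-\theta}h_{2t-2}^{\theta}$ and $h_{2t-j}\le h_2^{\theta}h_{2t-2}^{1-\theta}$. Hence
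\[
h_j(v)h_{2t-j}(v)\le h_2(v)h_{2t-2}(v)\le d(v)\,h_{2t}(v)^{1-1/t}.
\]
The number of closed walks of length $2t$ that visit the same vertex at two prescribed positions is $\sum_vh_j(v)h_{2t-j}(v)$, where $j$ is the difference of the positions. This is zero for $j\in\{1,2t-1\}$. Otherwise it is at most $\big(\sum_vd(v)^t\big)^{1/t}w^{1-1/t}$, again by H\"older's inequality.

There are fewer than $2t^2$ pairs of positions, and each cycle of length $2t$ gives $4t$ closed walks. Therefore
\[
4t\,c(H)\ge w\Big(1-2t^2\Big(\frac1w\sum_vd(v)^t\Big)^{1/t}\Big).
\]
We have $w\ge\rho(H)^{2t}$, and $\sum_vd(v)^t\le\Delta(H)^{k-1}n\rho(H)^2$ by \eqref{eq-deg}. These estimates give the theorem when its right side is positive, and otherwise there is nothing to prove.
\end{proof}

Let $L$ be a set of $k$ vertices of $G$, let $W$ be its common neighborhood, and put
\begin{equation}\label{eq-par}
U=V(G)\setminus(L\cup W),\quad u=|U|,\quad e=e(W),\quad p=\sum_{v\notin L}d_W(v)\big(d_W(v)-1\big).
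\end{equation}
Thus $p$ counts the directed three-vertex paths of $G-L$ with both ends in $W$. For a join $K_k\vee H$ we always take $L=V(K_k)$.

Consider a cycle of length $2k+2$ with $i\ge1$ vertices in $L$. Deleting them leaves $g$ paths, which we call \emph{segments}. If the segments have $j$ edges in total, then $i+g+j=2k+2$ and $g\le i\le k$. Consequently,
\begin{equation}\label{eq-seg}
j\ge2,\qquad j=2\iff i=g=k,\qquad j\ge3\ \Longrightarrow\ g\le k-1.
\end{equation}
We call a cycle of length $2k+2$ \emph{basic} if it has exactly two edges in $G-L$.

\begin{lem}\label{lem-basic}
If $|W|\ge2k+2$, then the number of basic cycles is at least
\[
c_0(G):=\frac{k!}2(|W|-4)_{k-2}\Big((|W|-2k-1)p+2(k-1)e(e-1)\Big).
\]
Equality holds when $U=\varnothing$.
\end{lem}

\begin{proof}
We build directed cycles starting at a fixed vertex of $L$, so each cycle is obtained twice. There are $(k-1)!$ orders for the other vertices of $L$, and then $k$ gaps must be filled with segments.

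First, put a three-vertex path with ends in $W$ into one gap, and single vertices of $W$ into the others. This can be done in at least $kp(|W|-3)_{k-1}$ ways.

Second, put disjoint edges of $G[W]$ into two gaps, and single vertices of $W$ into the others. There are at least $e(e-1)-p$ ordered pairs of disjoint edges in $G[W]$. This gives at least $4\binom k2\big(e(e-1)-p\big)(|W|-4)_{k-2}$ ways.

Adding these numbers and multiplying by $(k-1)!/2$ gives $c_0(G)$. If $U=\varnothing$, both counts are exact, and by \eqref{eq-seg} they cover all basic cycles.
\end{proof}

Let $c_1(q)$ be the number of non-basic cycles of length $2k+2$ in $S_{n,k}^q$. By Lemma \ref{lem-basic},
\begin{equation}\label{eq-Sq}
c(S_{n,k}^q)=(k-1)\,k!\,q(q-1)(n-k-4)_{k-2}+c_1(q).
\end{equation}

\begin{lem}\label{lem-nonbasic}
Let $H$ have $n-k$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. Then $K_k\vee H$ has $O(n^{k-1}\Delta^{2k+2})$ non-basic cycles of length $2k+2$, and each edge of $H$ lies in $O(n^{k-2}\Delta^{2k+2})$ of them. Moreover,
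\[
c_1(q)=O(q^3n^{k-4}),\qquad 0\le c_1(q)-c_1(q-1)=O(n^{k-2}).
\]
\end{lem}

\begin{proof}
By \eqref{eq-seg}, a non-basic cycle meets $H$ in at most $k-1$ connected pieces. This includes cycles lying in $H$, since $k\ge2$. Up to $O(1)$ choices, the cycle is determined by one vertex of each piece and at most $2k+2$ steps along edges of $H$. Prescribing an edge saves the choice of one vertex. This proves the first two bounds, and the last bound is a special case of the second.

In $S_{n,k}^q$, a non-basic cycle has at most $k-1$ segments, at least three of which are matching edges. Hence $c_1(q)=O(q^3n^{k-4})$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm-prof}. Path counts of this kind go back to Erd\H{o}s and Simonovits \cite{ES}. We use the standard random walk argument, as in \cite{AHL}.

\begin{lem}\label{lem-paths}
Let $H$ have $m$ vertices and average degree $a=\Omega(m^{2/5})$, and suppose that $\sum_vd(v)^2=O(ma^2)$. The following hold as $m\to\infty$.
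\begin{itemize}
\item[(i)] $c(H)\ge(1-o(1))a^{2k+2}/(4k+4)$.
\item[(ii)] For fixed positive integers $l_1,\dots,l_i$ with sum $l$, there are at least $(1-o(1))m^ia^{l-i}$ sequences of vertex-disjoint directed paths in $H$ with $l_1,\dots,l_i$ vertices.
\end{itemize}
\end{lem}

\begin{proof}
(i) Delete all vertices of degree greater than $a\log m$. This removes at most $\sum_vd(v)^2/(a\log m)=o(ma)$ edges. The remaining graph $H'$ therefore has $\rho(H')\ge(1-o(1))a$. Since $k+1\ge3$,
\[
m\Delta(H')^{k-1}/\rho(H')^{2k}=O\big(m(\log m)^{k-1}/a^{k+1}\big)=o(1).
\]
Now apply Theorem \ref{thm-trace} to $H'$.

(ii) Let $\pi_v=d(v)/(ma)$, and choose $X_1,\dots,X_i$ independently as follows. If $l_h=1$, then $X_h$ is a uniform random vertex. Otherwise $X_h$ is a simple random walk with $l_h$ vertices, started from the stationary distribution $\pi$. In the latter case, the convexity of $x\log x$ shows that the entropy of $X_h$ is
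\[
\log(ma)+(l_h-2)\sum_v\pi_v\log d(v)\ge\log(ma^{l_h-1}).
\]
Thus $X=(X_1,\dots,X_i)$ has entropy at least $\log(m^ia^{l-i})$.

A given step of a walk returns to an earlier vertex of that walk with probability at most $l\sum_{d(v)>0}\pi_v/d(v)\le l/a$. Since $\sum_v\pi_v^2=O(1/m)$, two different $X_h$ meet with probability $O(1/m)$. Hence $X$ has a repeated vertex with probability $\zeta=O(1/a)$.

Let $N$ be the number of outcomes without repetition. Conditioning on whether a repetition occurs, we see that the entropy of $X$ is at most
\[
-\zeta\log\zeta-(1-\zeta)\log(1-\zeta)+\log N+\zeta l\log m=\log N+o(1).
\]
Comparing the two bounds proves (ii).
\end{proof}

\section{Spectral extremal results}\label{sec-3}

We first find the set $L$.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
It suffices to consider a sequence of graphs with $n\to\infty$, $\rho:=\rho(G)\ge\rho_0$ and $c(G)=o(\rho^{2k+2})$, and to prove the conclusions with $o(1)$ in place of $\varepsilon$. Note that $\rho_0^2\ge k(n-k)$.

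Theorem \ref{thm-trace} with $\Delta(G)\le n$ shows that $\rho=O(\sqrt n)$. Hence $c(G)=o(n^{k+1})$. Applying the same theorem to subgraphs of $G$, we obtain
\begin{equation}\label{eq-her}
\rho(H)=o(\sqrt n)\quad\text{whenever $H\subseteq G$ and $\Delta(H)=o(n)$.}
\end{equation}
If $k+1$ vertices have $b$ common neighbors, then $c(G)\ge\binom b{k+1}$. So there is $\beta=o(1)$, with $\beta\ge1/n$, such that any $k+1$ vertices have at most $\beta n$ common neighbors.

Put $\alpha=\beta^{1/(4k+8)}$ and $Z=\{v\mid d(v)>\alpha n\}$. Then $|Z|=O(\alpha^{-2})$ by \eqref{eq-deg}, and $\rho(G-Z)=o(\sqrt n)$ by \eqref{eq-her}. Let $Y$ be the set of vertices outside $Z$ with at most $k$ neighbors in $Z$. At most $|Z|^{k+1}\beta n$ vertices lie outside $Y\cup Z$. Hence the number of edges that meet $Z$ and miss $Y$ is at most
\[
|Z|^2+|Z|^{k+2}\beta n=o(n).
\]
These edges form a graph with spectral radius $o(\sqrt n)$. By the triangle inequality for the operator norm, the bipartite graph $G'$ between $Z$ and $Y$ satisfies $\rho(G')=\rho-o(\sqrt n)$.

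Choose a non-negative unit vector $y$ on $Z$ such that
\[
\rho(G')^2=\sum_{v\in Y}\sigma_v^2,\qquad\text{where }\ \sigma_v=\sum_{z\in N_Z(v)}y_z.
\]
The Cauchy--Schwarz inequality gives $\sigma_v^2\le d_Z(v)\le k$ for $v\in Y$. It follows that $\rho^2=(k+o(1))n$, and that $\sigma_{v_0}^2=k-o(1)$ for some $v_0\in Y$. Set $L=N_Z(v_0)$. Then $|L|=k$ and
\[
\|y-\mathbf 1_L/\sqrt k\|^2=2-2\sigma_{v_0}/\sqrt k=o(1).
\]
If $v\in Y$ and $N_Z(v)\ne L$, then $v$ misses a vertex of $L$, so $\sigma_v\le(k-1)/\sqrt k+o(1)$. Since $\sum_{v\in Y}\sigma_v^2=(k+o(1))n$, the set $L$ must have $n-o(n)$ common neighbors.

Every vertex outside $L$ is adjacent to at most $\beta n$ of these common neighbors. Thus $\Delta(G-L)=o(n)$, and \eqref{eq-her} gives $\rho(G-L)=o(\sqrt n)$.
\end{proof}

We now translate spectral radius into numbers of edges. Put
\[
Q(x)=\frac{(x-1)(x-k+1)}{2k}D(x)=\frac{x-1}{2k}\Big(x^2-(k-1)x-k(n-k)\Big).
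\]
A Perron vector of $S_{n,k}^q$ has entry $1$ on $L$, entry $k/(\rho_q-1)$ on the matching, and entry $k/\rho_q$ elsewhere. The eigenvalue equation at a vertex of $L$ gives $Q(\rho_q)=q$. In particular, $D(\rho_0)=0$ and $\rho_0=\sqrt{kn}+O(1)$. Both $D$ and $Q$ increase on $[\rho_0,\infty)$. For large $n$ we have $1\le D'\le3$ on this interval, so
\begin{equation}\label{eq-D}
\lambda-\rho_0\le D(\lambda)\le3(\lambda-\rho_0).
\end{equation}

Fix $\varepsilon=\frac1{16k}$, and let $\eta$ be given by Theorem \ref{thm-stab}. In the next two lemmas, $G$ satisfies the hypotheses of that theorem and $L$ is the set it provides. We use the notation \eqref{eq-par}, and write $\rho=\rho(G)$, $A=A(G-L)$ and $\mathbf w=\mathbf 1_W$. Then
\[
\sqrt n+1\le\rho\le(1+\varepsilon)\sqrt{kn},\qquad \|A\|\le\varepsilon\rho,\qquad |W|\ge(1-\varepsilon)n.
\]
The following lemma measures the loss caused by $U$. It replaces the edge switching of \cite{LH} with a resolvent estimate. Related expansions for joins appear in \cite{Zh}.

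\begin{lem}\label{lem-res}
Let $\xi$ be a real vector on $W\cup U$ that vanishes on $U$, and put $\mathbf r=\mathbf w-\xi+A\xi/\rho$. Then
\[
\rho^2-\rho\cdot\rho(G[L])\le k(\mathbf w+\mathbf r)^T\xi+\Big(k-\frac34\Big)u+O(\|\mathbf r\|^2).
\]
\end{lem}

\begin{proof}
The matrix $R=(I-A/\rho)^{-1}$ is positive definite, and $\|R\|\le1/(1-\varepsilon)$. For $v\in L$, let $\mathbf u_v$ be the indicator vector of $N_U(v)$. Let $B$ be the matrix with columns $\mathbf w+\mathbf u_v$ for $v\in L$.

Split an eigenvector for $\rho$ into its part $z$ on $L$ and its part $x$ on $W\cup U$. From $\rho x=Bz+Ax$ we get $x=RBz/\rho$, so $z\ne0$. The equations on $L$ become
\[
\rho^2z=\rho A(G[L])z+B^TRBz.
\]
As $B^TRB$ is positive semidefinite, taking the inner product with $z$ gives
\[
\rho^2-\rho\cdot\rho(G[L])\le\tr B^TRB=\sum_{v\in L}(\mathbf w+\mathbf u_v)^TR(\mathbf w+\mathbf u_v).
\]
Now $\mathbf w=R^{-1}\xi+\mathbf r$ and $\xi^T\mathbf u_v=0$. So the term belonging to $v$ equals
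\[
(\mathbf w+\mathbf r)^T\xi+(\mathbf r+\mathbf u_v)^TR(\mathbf r+\mathbf u_v)
\le(\mathbf w+\mathbf r)^T\xi+\frac{1+\varepsilon}{1-\varepsilon}\|\mathbf u_v\|^2+\frac{1+1/\varepsilon}{1-\varepsilon}\|\mathbf r\|^2.
\]
Each vertex of $U$ has at most $k-1$ neighbors in $L$, so $\sum_v\|\mathbf u_v\|^2\le(k-1)u$. Finally, $\frac{1+\varepsilon}{1-\varepsilon}(k-1)\le k-\frac34$.
\end{proof}

Let $u^*=u$ if $L$ is a clique, and $u^*=u+1$ otherwise. Also put
\[
a=2e/|W|,\qquad s=\|A\mathbf w-a\mathbf w\|^2=\sum_{v\notin L}d_W(v)^2-a^2|W|.
\]

\begin{lem}\label{lem-edges}
For large $n$,
\begin{align}
e&\ge Q(\rho)+\frac{\sqrt n}{4k}u^*-O\Big(\frac p{\sqrt n}\Big),\label{eq-e}\\
a&\ge D(\rho)+\frac u{4\sqrt{kn}}-O\Big(\frac s{n^{3/2}}\Big).\label{eq-a}
\end{align}
\end{lem}

\begin{proof}
Let $M$ be the set of edges of $G[W]$ that are components of $G-L$, and put $e'=e-|M|$. Take $\xi=\rho/(\rho-1)$ on $V(M)$ and $\xi=1$ on the rest of $W$. Then $\mathbf r$ vanishes on $V(M)$ and equals $d_W(v)/\rho$ at every other vertex $v\notin L$. Hence
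\[
(\mathbf w+\mathbf r)^T\xi=|W|+\frac{2|M|}{\rho-1}+\frac{2e'}\rho\le|W|+\frac{2e}{\rho-1},
\qquad \rho^2\|\mathbf r\|^2=p+2e'+e(U,W).
\]
Since $d\le1+d(d-1)$ for every integer $d\ge0$, we have $e(U,W)\le u+p$. At most $p$ edges of $G[W]$ meet another edge of $G[W]$. The remaining edges counted by $e'$ are pairwise disjoint, and each has an end with a neighbor in $U$. Thus $e'\le p+e(U,W)$, and so $\|\mathbf r\|^2=O((p+u)/n)$.

As $|W|=n-k-u$, Lemma \ref{lem-res} now gives
\[
\rho^2-(k-1)\rho-k(n-k)+\rho\big(k-1-\rho(G[L])\big)+\frac u2\le\frac{2ke}{\rho-1}+O\Big(\frac pn\Big).
\]
If $L$ is not a clique, then $\rho\big(k-1-\rho(G[L])\big)\ge\frac12$ for large $n$. Multiplying by $(\rho-1)/(2k)$ proves \eqref{eq-e}.

For \eqref{eq-a}, note that $a\le\|A\|\le\varepsilon\rho$, and take $\xi=\rho\mathbf w/(\rho-a)$. Then $\mathbf r=(A\mathbf w-a\mathbf w)/(\rho-a)$, which is orthogonal to $\xi$. Lemma \ref{lem-res} gives
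\[
\rho(\rho-k+1)\le\frac{\rho k(n-k)}{\rho-a}-\frac34u+O\Big(\frac sn\Big).
\]
Multiply by $\frac{\rho-a}{\rho(\rho-k+1)}$, which lies between $\frac1{2\sqrt{kn}}$ and $O(1/\sqrt n)$, and rearrange.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $c(G)\le c(S_{n,k}^q)$. We must show that $G\cong S_{n,k}^q$. Put $\tau=0$ in case (i) and $\tau=1$ in case (ii). Then $Q(\rho)\ge q-\tau$, and $Q(\rho)>q-1$ in both cases.

By \eqref{eq-Sq} and Lemma \ref{lem-nonbasic}, $c(G)=O(q^2n^{k-2})=O(n^k)$. So Theorem \ref{thm-stab} and Lemma \ref{lem-edges} apply. Lemma \ref{lem-basic} shows that
\[
X:=(|W|-2k-1)p+2(k-1)e(e-1)=O(q^2).
\]
Thus $p=O(q^2/n)$ and $e=O(q)$, and \eqref{eq-e} gives $u=O(\sqrt n)$.

Put $P=\frac{k!}2(n-k-4)_{k-2}$, so that $c_0(S_{n,k}^q)=2(k-1)q(q-1)P$. We have
\[
c_0(G)\ge\big(1-O(u/n)\big)PX\ge P\big(X-O(uq)\big).
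\]
By convexity, $e(e-1)\ge q(q-1)+(2q-1)(e-q)$. By \eqref{eq-e},
\[
e-q\ge-\tau+\frac{\sqrt n}{4k}u^*-O(p/\sqrt n).
\]
Since $kq\le2(k-1)(2q-1)\le4(k-1)q=O(n)$, these three estimates give
\begin{equation}\label{eq-key}
\frac{c_0(G)-c_0(S_{n,k}^q)}P\ge(1-o(1))np+\frac15q\sqrt n\,u^*-4(k-1)q\tau.
\end{equation}

\textbf{Case 1: $u^*\ge1$.} The right side of \eqref{eq-key} is at least $q\sqrt n/6$. On the other hand, $c_1(q)/P=O(q^3/n^2)=O(q)$. Hence $c(G)\ge c_0(G)>c(S_{n,k}^q)$, a contradiction.

\textbf{Case 2: $u^*=0$ and $p>0$.} Now $G=K_k\vee G[W]$, and $p\ge2$ because $p$ is even. In case (ii),
\[
4(k-1)q\le(2-4\delta)n\le(1-2\delta)np.
\]
So in both cases the right side of \eqref{eq-key} is at least $\delta np$.

The graph $G[W]$ has at least $e-p$ isolated edges, and $e-p\ge q-O(p)$ by \eqref{eq-e}. By Lemma \ref{lem-nonbasic}, $G$ has at least $c_1(q)-O(pn^{k-2})$ non-basic cycles of length $2k+2$. Therefore
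\[
c(G)-c(S_{n,k}^q)\ge\delta npP-O(pn^{k-2})>0,
\]
again a contradiction.

\textbf{Case 3: $u^*=p=0$.} Here $G\cong S_{n,k}^e$ and $e=Q(\rho)>q-1$. By \eqref{eq-Sq} and Lemma \ref{lem-nonbasic}, $c(S_{n,k}^e)$ is strictly increasing for $e\ge1$. Hence $e=q$.

The last assertion is case (ii) with $q=2$, together with \eqref{eq-Sq} and $c_1(2)=0$.
\end{proof}

To see that the constant in (ii) is best possible, let $k\ge3$ and $(\frac1{2k-2}+\delta)n\le q\le(n-k)/2$. (For $k=2$ the constant is already $\frac12$.) Take two matching edges $xy$ and $x'y'$ of $S_{n,k}^{q-1}$, and replace $x'y'$ by $xy'$ to obtain $G'$. The Perron vector of $S_{n,k}^{q-1}$ keeps its Rayleigh quotient but is not an eigenvector of $G'$. Hence $\rho(G')>\rho_{q-1}$. Since $G'-xy'\cong S_{n,k}^{q-2}$, Lemmas \ref{lem-basic} and \ref{lem-nonbasic} give
\[
c(G')-c(S_{n,k}^q)\le\big(2(n-3k-1)-4(k-1)(q-1)\big)P+O(n^{k-2})<0.
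\]

We turn to Theorem \ref{thm-prof}. The function $\phi$ is the piecewise linear interpolation of $j(j-1)$ at the non-negative integers. It is convex and non-decreasing, its slope at $x$ is at most $2x$, and $x^2-x\le\phi(x)\le x^2$. Since $\kappa_k=k!(k+1)/4$, for $D=O(\sqrt n)$ we have
\begin{equation}\label{eq-Lam}
\Lambda=\frac{k!}2n^k\Big(\phi(D)+\frac{k-1}2D^2\Big)+O(n^{k-1}D^4),\qquad \Lambda=\Theta(n^kD^2).
\end{equation}
Also $\Lambda=(1+o(1))F(n,D)$ whenever $D\to\infty$.

The other coefficients have the following meaning. For $1\le i\le k$, choose an ordered $i$-tuple from $L$ and a composition of $2k+2-i$ into $i$ positive segment orders. A cycle with $i$ vertices in $L$ and $i$ segments arises from $2i$ such descriptions, once its segments are also specified as directed paths. The resulting factor is
\begin{equation}\label{eq-kappa}
\frac{(k)_i}{2i}\binom{2k+1-i}{i-1}=\kappa_i.
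\end{equation}

\begin{lem}\label{lem-upper}
If $\lambda\le2\sqrt{kn}$ and $n(\lambda-\rho_0)\to\infty$, then $f(n,\lambda)\le(1+o(1))\Lambda$.
\end{lem}

\begin{proof}
Put $D=D(\lambda)$ and $m=n-k$. Let $H$ have $m$ vertices and $\lceil Dm/2\rceil$ edges. Its average degree $a$ satisfies $D\le a=(1+o(1))D$. The quotient matrix of the two parts shows that $\rho(K_k\vee H)$ is at least the larger root of $(x-k+1)(x-a)=km$. This root satisfies $D(x)=a$, so it is at least $\lambda$. It remains to choose $H$, and we may treat two ranges of $D$ separately.

If $D\le\log n$, choose $H$ so that its degrees differ by at most one. Then $p=m\phi(a)$, and Lemma \ref{lem-basic} gives at most $\frac{k!}2n^k\big(\phi(a)+\frac{k-1}2a^2\big)$ basic cycles. By Lemma \ref{lem-nonbasic}, the number of other cycles of length $2k+2$ is $O(n^{k-1}a^3)$ if $a\le1$, and $O(n^{k-1}(\log n)^{2k+2})$ if $a>1$. In both cases it is $o(n^kD^2)$, and the result follows from \eqref{eq-Lam}.

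If $D>\log n$, choose $H$ uniformly at random with the prescribed number of edges. Any $j$ given pairs are all edges with probability at most $(a/(m-1))^j$. By \eqref{eq-kappa}, and directly for $i=0$, at most $\kappa_in^{2k+2-i}$ potential cycles have $i$ vertices in $L$ with no two consecutive. Each needs $2k+2-2i$ edges of $H$. The other $O(n^{2k+2-i})$ potential cycles with $i$ vertices in $L$ need at least one more edge. So the expectation of $c(K_k\vee H)$ is at most $(1+o(1))F(n,D)$, and some $H$ satisfies this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prof}]
We prove (ii) first, passing to subsequences where necessary. If $\lambda/\sqrt n\to\infty$, then $D\sim\lambda$ and $\Lambda\sim\lambda^{2k+2}/(4k+4)$. The lower bound follows from Theorem \ref{thm-trace}. A clique of order $\lceil\lambda\rceil+1$ together with isolated vertices gives the upper bound.

Now let $\lambda\le(1+\gamma)\sqrt{kn}$, where $\gamma<1$ will be chosen small in terms of $k$. The implied constants below do not depend on $\gamma$. By \eqref{eq-D}, $nD\to\infty$ and $D=O(\gamma\sqrt n)$.

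Let $G$ attain $f(n,\lambda)$. By Lemma \ref{lem-upper} and \eqref{eq-Lam}, $c(G)=O(n^kD^2)=O(\gamma^2n^{k+1})$. For small $\gamma$, Theorem \ref{thm-stab} and Lemma \ref{lem-edges} therefore apply. Lemma \ref{lem-basic} gives
\begin{equation}\label{eq-pe}
p=O(nD^2),\qquad e=O(nD).
\end{equation}
Recall also that $Q(\rho)\ge Q(\lambda)$ and $D(\rho)\ge D$. We show that $c(G)\ge(1-o(1))\Lambda$.

\textbf{Case 1: $D\le n^{2/5}$.} Here $Q(\lambda)=(\frac12+o(1))nD$. From \eqref{eq-e} and \eqref{eq-pe} we get $u=o(n)$ and $e\ge(\frac12-o(1))nD$. Hence $e\to\infty$ and $a\ge(1-o(1))D$. By convexity, $p\ge|W|\phi(a)$. Lemma \ref{lem-basic} and \eqref{eq-Lam} now give
\[
c(G)\ge(1-o(1))\frac{k!}2n^k\Big(\phi(a)+\frac{k-1}2a^2\Big)\ge(1-o(1))\Lambda.
\]

\textbf{Case 2: $D>n^{2/5}$.} By \eqref{eq-pe}, $\sum_{v\notin L}d_W(v)^2\le2p+n=O(nD^2)$. The Cauchy--Schwarz inequality then gives $\sum_{v\notin L}d_W(v)=O(nD)$. Consequently,
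\[
s=O(nD^2),\qquad p=a^2|W|+s-O(nD).
\]
By \eqref{eq-a}, $a\ge D-O(D^2/\sqrt n)\ge D/2$ for small $\gamma$. Also $a=O(D)$. Thus Lemma \ref{lem-paths} applies to $G[W]$.

Count cycles according to their number $i$ of vertices in $L$. For $i=0$, use Lemma \ref{lem-paths}(i). For $1\le i\le k-1$, use Lemma \ref{lem-paths}(ii) and \eqref{eq-kappa}. In each case there are at least $(1-o(1))\kappa_i|W|^ia^{2k+2-2i}$ cycles. For $i=k$, Lemma \ref{lem-basic} gives at least
\[
\kappa_k|W|^ka^2+\frac{k!}2|W|^{k-1}s-o(n^kD^2)
\]
cycles. Every term of $F(|W|,a)$ is $O(n^kD^2)$, so
\begin{equation}\label{eq-low}
c(G)\ge F(|W|,a)+\frac{k!}2|W|^{k-1}s-o(n^kD^2).
\end{equation}
Since $|W|=n-k-u$, we have $F(|W|,a)\ge F(n,a)-O\big((u+1)n^{k-1}D^2\big)$. The function $F(n,\cdot)$ is convex, and its derivative at $D$ is $\Theta(n^kD)$. Combining these facts with \eqref{eq-a} and \eqref{eq-low}, we find positive constants $b_1,b_2$, depending only on $k$, such that
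\[
c(G)-F(n,D)\ge\big(un^{k-1}D+sn^{k-3/2}\big)\big(b_1\sqrt n-b_2D\big)-o(n^kD^2).
\]
For small $\gamma$ we have $b_2D\le b_1\sqrt n$. Hence $c(G)\ge(1-o(1))F(n,D)$, which proves (ii).

For (i), it suffices to show that every sequence of pairs $(n,\lambda)$ with $n\to\infty$ has a subsequence on which $f(n,\lambda)/\big(\lambda^{2k}(\lambda-\rho_0)^2\big)$ is bounded away from $0$ and $\infty$. One of the following three situations holds on a subsequence.

If $n(\lambda-\rho_0)$ is bounded, then $Q(\lambda)$ is bounded. As $Q(\lambda)>1$, the difference $\lambda-\rho_0$ has order $1/n$. Theorem \ref{thm-main}(ii) with $q=\lceil Q(\lambda)\rceil$ gives $f(n,\lambda)=c(S_{n,k}^q)$, which has order $n^{k-2}$.

If $n(\lambda-\rho_0)\to\infty$ and $\lambda\le(1+\gamma)\sqrt{kn}$, then the claim follows from (ii), \eqref{eq-D} and \eqref{eq-Lam}.

If $\lambda>(1+\gamma)\sqrt{kn}$, then $\lambda-\rho_0$ has order $\lambda$. Theorem \ref{thm-stab} with $\varepsilon=\gamma$ gives $f(n,\lambda)=\Omega(\lambda^{2k+2})$, and the clique of order $\lceil\lambda\rceil+1$ gives the matching upper bound.
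\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHL} N. Alon, S. Hoory, N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002) 53--57.
\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, \emph{J. Combin. Theory Ser. B} 97 (2007) 859--865.
\bibitem{CL} H. Chen, Y. Li, Optimal spectral supersaturation for cliques and odd cycles, arXiv:2610.06038.
\bibitem{CDT} S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral even cycle problem, \emph{Comb. Theory} 4 (2024).
\bibitem{Er} P. Erd\H{o}s, On a theorem of Rademacher--Tur\'an, \emph{Illinois J. Math.} 6 (1962) 122--127.
\bibitem{ES} P. Erd\H{o}s, M. Simonovits, Compactness results in extremal graph theory, \emph{Combinatorica} 2 (1982) 275--288.
\bibitem{Ja} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023) 813--840.
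\bibitem{KLSWZ} P. Kuang, F. Liu, S. Sun, Y. Wang, J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
\bibitem{LLLZ} Y. Li, W. Lin, H. Liu, S. Zhang, Spectral Sidorenko inequalities and edge-spectral supersaturation, arXiv:2605.26614.
\bibitem{LH} Z. Lou, C. He, A Max-Min problem on spectral radius and connectedness of graphs, arXiv preprint, March 2025.
\bibitem{LS} L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph II, in: \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.
\bibitem{Mu} D. Mubayi, Counting substructures I: color critical graphs, \emph{Adv. Math.} 225 (2010) 2731--2740.
\bibitem{Ni} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} 432 (2010) 2243--2256.
\bibitem{NZ1} B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, \emph{European J. Combin.} 110 (2023) 103685.
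\bibitem{NZ2} B. Ning, M. Zhai, Counting substructures and eigenvalues II: quadrilaterals, arXiv:2112.15279.
\bibitem{TT} M. Tait, J. Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017) 137--161.
\bibitem{ZL} M. Zhai, H. Lin, Spectral extrema of graphs: forbidden hexagon, \emph{Discrete Math.} 343 (2020) 112028.
\bibitem{Zh} W. Zhang, Walks, infinite series and spectral radius of graphs, arXiv:2406.07821.
\end{thebibliography}

\end{document}
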